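# Vector valued modular forms generated by a single modular form

Claude

*Autonomous unpublished manuscript*

## Introduction

Freitag and Salvati Manni [FS] found two hermitian groups and one quaternionic group of degree two for which all vector valued modular forms of Jacobian type are combinations of Rankin–Cohen brackets $\{f,g\}$ of scalar forms. An earlier result of this kind, for Siegel modular forms of degree two, is due to Satoh [Sa]. These proofs start from an explicitly known ring of scalar forms, and few such rings are known. We show that, for cusp forms, generation by brackets is a general phenomenon once the translates $f|\gamma$ by rational elements $\gamma$ are admitted. A single scalar form, chosen arbitrarily, then generates all cusp forms of tensor type in large multiples of its weight.

Let $G$ be an absolutely simple adjoint group over a totally real field whose symmetric space is hermitian. This includes the Siegel, hermitian and quaternionic groups of arbitrary degree, the orthogonal and exceptional groups, and groups with compact quotient. Let $\Omega$ be the cotangent representation. Our main result is the following (Theorems 5.2–5.4).

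*Let $f$ be a non-constant scalar modular form of weight $\chi$, and let $m$ exceed a bound which depends only on $G$. Then, for every congruence group:*

1. *every cusp form of weight $\chi^m$ is a polynomial in the translates of $f$;*
2. *every cusp form of type $\chi^m\otimes\Omega$ is a combination of the brackets $\{f|\gamma,f|\gamma'\}$ with such polynomials as coefficients;*
3. *for every $l$, every cusp form of type $\chi^m\otimes\Omega^{\otimes l}$ is a sum of $m$-linear Rankin–Cohen brackets of translates of $f$.*

The bound is independent of $f$, of the level and of $l$. Theorem 5.2 also covers representations which are not of tensor type. We do not compute the bound or determine the relations, and the translates may have higher level than the form which they represent.

The idea of combining products with Hecke translates is due to Raum [Ra]. He proved that the elliptic cusp forms of large weight arise in this way from two fixed Eisenstein series; see also Raum and Xia [RX]. For theta series there are the solutions of the basis problem, such as [Bö], and the method of Li [Li]. These arguments rest on an exact unfolding, which is not available for an arbitrary $f$.

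We replace it by a limit formula (Proposition 4.1). The main step is to classify, with a power saving, the pairs of points at which a cusp form is correlated along several large $p$-adic spheres. This step is inspired by Ratner's proof that joinings of horocycle flows have finite fibres [Rt] and by the closing lemma in [EMV]. We use no effective form of Ratner's theorems, such as [LMY]. Bessel's inequality, applied at several scales, is enough. The deep external input is the decay of matrix coefficients [Oh], [GMO].

## 1. Modular forms and brackets

Let $F$ be a totally real field, $G$ an absolutely simple adjoint group over $F$ of dimension $n$, and $\tilde G$ its simply connected cover. For groups of local or adelic points, a superscript $+$ denotes the image of $\tilde G$. Thus $G_\infty^+$ is the identity component of $G_\infty=G(F\otimes\mathbb R)$. We put $G(F)^+=G(F)\cap G_\infty^+$.

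We assume that $D=G_\infty^+/K_\infty$ is a bounded symmetric domain of dimension $d>0$. Compact factors of $G_\infty$ are allowed. We use the Harish-Chandra realization, in which $K_\infty$ fixes $0$ and has a central circle acting by the rotations $z\mapsto e^{i\theta}z$.

A unitary representation $\varrho$ of $K_\infty$, trivial on the compact factors, defines an automorphy factor $J_\varrho$ and an action
$$(f|g)(z)=J_\varrho(g,z)^{-1}f(gz).$$
One-dimensional representations are called *weights*. We write $\Omega$ for the representation for which this action is the pull-back of differentials.

**1.1 Definition.** *A level is a compact open subgroup $\mathcal U\subset G(\mathbb A_f)$ which contains $G(F_w)$ for each finite place $w$ at which $G$ is anisotropic. A congruence group is a group $G(F)^+\cap\mathcal U$.*

Anisotropic finite places occur only for certain groups of type A with compact quotient.

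A *modular form of type $\varrho$* is a holomorphic function on $D$ which is invariant under some congruence group, with the usual condition at the cusps if $d=1$. Its *translates* $f|\gamma$, $\gamma\in G(F)^+$, are again modular forms in this sense. So no wider class of groups could occur in our theorems.

**1.2 Definition.** *An $m$-linear Rankin–Cohen bracket is an $m$-linear holomorphic differential operator, from scalar functions of given weights to functions of some type $\varrho$, which commutes with the action of $G_\infty^+$.*

Products are brackets of order zero. For $f,g$ of the same weight $\chi$, the bracket $\{f,g\}=g\,df-f\,dg$ has type $\chi^2\otimes\Omega$.

## 2. The adelic quotient

The group $\mathbb G=G(F)G(\mathbb A)^+$ is closed and normal in $G(\mathbb A)$, with compact abelian quotient ([De], §2.0–2.1). Let
$$X=G(F)\backslash\mathbb G,$$
with its invariant probability measure. By strong approximation, $X/(\mathcal U\cap\mathbb G)=\Gamma\backslash G_\infty^+$ for $\Gamma=G(F)^+\cap\mathcal U$. We identify a modular form $f$ with the function on $X$ given by $g\mapsto(f|g)(0)$ on $G_\infty^+$. Its translates then become its right translates under $\mathbb G\cap G(\mathbb A_f)$.

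Fix a prime $p\equiv1\bmod 4$, large in terms of $G$, and a place $v$ with $F_v=\mathbb Q_p$ at which $G$ splits. Put
$$G_p=G(F_v)^+,\qquad \mathbb H=\{h\in\mathbb G;\ h_v=1\}.$$
Let $K=K(0)$ be the image of $\tilde G(\mathbb Z_p)$, and let $K(j)=\exp(p^j\mathfrak g(\mathbb Z_p))$ for $j\ge1$. The coroot $\lambda$ of the highest root gives a grading $\mathfrak g(\mathbb Q_p)=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. We put $a=\lambda(p)$ and write $Z_2$ for the component of $Z$ in $\mathfrak g_2$.

Until the end of Section 4 we fix a scalar cusp form $\varphi$ of non-trivial weight and of norm one. We assume that it is a pure tensor in an irreducible representation $\bigotimes\pi_w$ of $\tilde G(\mathbb A_f)$. The span of the translates of any non-constant scalar cusp form contains such a vector. Put
$$c(g)=\int_X\varphi(xg)\overline{\varphi(x)}\,dx .$$
By Schur's lemma, $c(hg)=c(h)c(g)$ for $h\in\mathbb H$ and $g\in G_p$.

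**Convention.** The letters $C,\delta$ denote positive exponents which may change from line to line and *depend only on $G$* and the chosen place $v$. The constants implied in $\ll$ and $O$ may depend on all fixed data, in particular on $\varphi$.

We regard $G$ as a closed subvariety of $\operatorname{End}(\mathfrak g)$ and use the height $H(g)=\prod_w\max(1,\|g_w\|_w)$. Let $U\subset\mathbb H\cap G(\mathbb A_f)^+$ be a compact open subgroup fixing $\varphi$. Let $\mathcal B_r$ be the ball of radius $r$ around $1$ in $G_\infty^+$ for a left invariant Riemannian metric. Every $x\in X$ has a representative in $G_\infty^+UK$. We denote the least height of such a representative by $\operatorname{ht}(x)$.

We use the following standard facts.

- There are $O(R^C)$ elements of $G(F)$ of height $\le R$. Since $X$ has finite volume, it follows that $\{h\in\mathbb H;\ H(h)\le R\}$ has volume $O(R^C)$.
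- By reduction theory, $\operatorname{ht}(xg)\ll\operatorname{ht}(x)H(g)$. The cusp form $\varphi$ has bounded derivatives, and $\varphi(x)\ll\operatorname{ht}(x)^{-1}$. See [MW], I.2.
- Let a polynomial of bounded degree in the matrix entries have supremum $1$ on $K$, or on $\mathcal B_2$. Then the subset on which its absolute value is $\le\rho$ has measure $O(\rho^\delta)$. We call this the *sublevel estimate*.

**2.1 Lemma.** *a) One has $c(g)\ll H(g)^{-\delta}$ for $g\in\mathbb G$.*

*b) If $\Psi_1,\Psi_2\in L^2(X)$ are $K(j)$-invariant and $\Psi_1$ has mean zero, then for $s\ge0$*
$$\langle a^s\Psi_1,\Psi_2\rangle\ll p^{Cj-\delta s}\|\Psi_1\|\,\|\Psi_2\|.$$

*Proof.* By strong approximation, the only $G_p$-invariant vectors in $L^2(X)$ are the constants. So b) is Theorem 1.1 of [Oh] if $G$ has absolute rank at least two. In type $A_1$ it is the Gelbart–Jacquet bound, combined with the Jacquet–Langlands correspondence; see [GMO], §3.

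The automorphic bound of [GMO], §§1 and 3, states the estimate a) for matrix coefficients of vectors in $L^2(G(F)\backslash G(\mathbb A))$ which are finite under a maximal compact subgroup and orthogonal to all automorphic characters. To apply it, extend $\varphi$ to a $\mathcal U$-invariant function $\tilde\varphi$ supported on $\mathbb G\mathcal U$. Fourier inversion on $G(\mathbb A)/\mathbb G$ gives
$$c(g)=\sum_\nu\langle g\tilde\varphi,\nu\tilde\varphi\rangle,$$
where $\nu$ runs over the characters of this quotient which are trivial on $\mathcal U\cap g\mathcal Ug^{-1}$. Suppose that $\mathcal U_w$ is hyperspecial. By the Cartan decomposition, the intersection contains the integral points of a maximally split maximal torus, and these generate $\mathcal U_w$ modulo $G(F_w)^+$. So $\nu$ is unramified outside a fixed finite set of places. Hence it belongs to a finite set independent of $g$. □

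The next lemma is the usual passage from mixing to equidistribution; compare [EM].

**2.2 Lemma.** *Let $\Psi$ be a function on $X$ with $|\Psi|\le1$, which is $R$-Lipschitz under $G_\infty^+$ and invariant under $K(j)$ and under a subgroup $U'\subset U$. If $p^j$, $[U:U']$ and $\operatorname{ht}(x)$ are at most $R$, then*
$$\int_{K(j)}\Psi(x\kappa a^s)\,d\kappa=\int_X\Psi+O(R^Cp^{-\delta s}).$$
*Here and below, compact groups carry their probability measures.*

*Proof.* Let $\beta$ be the density on $X$ of the image of the normalized measure on $K(j)U'\mathcal B_r$ under $g\mapsto xg$. This map has multiplicity $O(R^C)$, so $\beta\ll(R/r)^C$. The left hand side equals $\langle a^s\Psi,\beta\rangle+O(Rr)$. Apply Lemma 2.1 b), and take for $r$ a small power of $p^{-s}$. □

## 3. Correlations along spheres

For $s\ge0$ and $x,y\in X$ we define
$$P_s(x,y)=\int_K\varphi(y\kappa a^s)\,\overline{\varphi(x\kappa a^s)}\,d\kappa .$$
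These functions are uniformly bounded, and $P_s(x\kappa,y\kappa)=P_s(x,y)$ for $\kappa\in K$. As a function of $y$, each is a finite linear combination of translates of $\varphi$. Their local behaviour is described by
$$\omega(Z)=\int_Kc\bigl(\exp(\kappa^{-1}Z)_2\bigr)\,d\kappa,\qquad Z\in\mathfrak g(\mathbb Q_p).$$

**3.1 Lemma.** *a) The function $\omega$ is real and continuous, $\omega(0)=1$, and $\omega(Z)\ll|Z|^{-\delta}$.*

*b) Let $s\ge1$ and $h\in\mathbb H$. If $\operatorname{ht}(x)$, $H(h)$ and $|Z|$ are at most $R\le p^{s/2}$, then*
$$P_s\bigl(x,\,xh\exp(p^{2s}Z)\bigr)=c(h)\,\omega(Z)+O(R^Cp^{-\delta s}).$$

*Proof.* a) Since $p\equiv1\bmod4$, we can substitute $\kappa\mapsto\kappa\lambda(\sqrt{-1})$. This changes the sign of $(\kappa^{-1}Z)_2$ and hence conjugates the integrand. So $\omega$ is real. The adjoint representation is irreducible, so the polynomial $\kappa\mapsto(\kappa^{-1}Z)_2$ has supremum $\gg|Z|$. The decay now follows from the sublevel estimate and Lemma 2.1 a).

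b) We may assume that $s$ is large. Conjugation $g\mapsto a^{-s}ga^s$ multiplies $\mathfrak g_i$ by $p^{-is}$. Since $|p^{2s}Z|\le p^{-3s/2}$, the Campbell–Hausdorff formula shows that
$$a^{-s}\exp(p^{2s}\kappa^{-1}Z)\,a^s\in u_\kappa K(\lfloor s/2\rfloor),\qquad u_\kappa=\exp(\kappa^{-1}Z)_2 .$$
So the integrand of $P_s$ is $\Psi_\kappa(x\kappa a^s)$, where $\Psi_\kappa(z)=\varphi(zhu_\kappa)\overline{\varphi(z)}$. For some $j$ with $p^j\ll R^C$, the function $\Psi_\kappa$ is $K(j)$-invariant and depends only on the coset $\kappa K(j)$. Its Lipschitz constant and the index of its stabilizer in $U$ are $O(R^C)$. Its mean is $c(h)c(u_\kappa)$. Apply Lemma 2.2 to each coset. □

We now introduce integers $A<L<B$ and a number $0<\varepsilon<1/3$. They will be chosen in this order and depend only on $G$. The integer $k$ tends to infinity, and
$$\eta=p^{-\varepsilon k},\qquad t=Lk.$$
The exponents $C,\delta$ below do not depend on $A,L,B,\varepsilon$.

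First choose $A\ge4$ such that the error in Lemma 3.1 b) is $O(p^{-k})$ for $R=p^{2k}$ and $s\ge Ak$. Let $\mathcal E$ be the set of pairs $(x,y)$ with
$$|P_0(x,y)|\ge\eta\quad\text{and}\quad|P_{ik}(x,y)|\ge\eta\quad(A<i\le B).$$
The next lemma covers $\mathcal E$ by sets of transversal size $p^{-2Bk}$. The point is that the bound for their number does not involve $B$.

**3.2 Lemma.** *Let $\varepsilon$ be small in terms of $B$, and let $k$ be large. There are at most $p^{3Ank}$ pairs $(x_\nu,y_\nu)$ such that every $(x,y)\in\mathcal E$ has the form*
$$x=x_\nu\kappa\beta,\qquad y=y_\nu\kappa\kappa'\beta'$$
*with $\kappa\in K$, $\kappa'\in K(2Bk)$ and $\beta,\beta'\in U\mathcal B_1$.*

*Proof.* The condition on $P_0$ gives $\operatorname{ht}(x),\operatorname{ht}(y)\ll\eta^{-1}$. This part of $X$ is covered by $O(\eta^{-C})$ sets $zKU\mathcal B_r$ with $r=\eta^2$ and $\operatorname{ht}(z)\ll\eta^{-1}$. Write $x=z\kappa\beta$ and $y=z'\mu\kappa\beta'$ accordingly, with $\mu\in K$. Then $P_s(x,y)=P_s(z,z'\mu)+O(\eta^2)$. So $\mu$ lies in
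$$\mathcal A=\{\mu\in K;\ |P_{ik}(z,z'\mu)|\ge\eta/2\ \text{ for }A<i\le B\}.$$

We claim that, inside one coset of $K(2(i-1)k)$, the set $\mathcal A$ meets only $O(\eta^{-C})$ cosets of $K(2ik)$. Two elements of the given coset satisfy $\mu'=\mu\exp(p^{2ik}Z)$ with $|Z|\le p^{2k}$. Call them *separated* if $|Z|>\eta^{-C}$. For a suitable $C$, Lemma 3.1 shows that separated elements satisfy
$$|P_{ik}(z'\mu,z'\mu')|\le\eta^3 .$$

Consider the vectors
$$e(\kappa)=\varphi(z\kappa a^{ik}),\qquad e_\mu(\kappa)=\varphi(z'\mu\kappa a^{ik})$$
in $L^2(K)$. Their norms are at most $M=\sup|\varphi|$. Take $q$ pairwise separated elements of $\mathcal A$. They satisfy $|\langle e_\mu,e\rangle|\ge\eta/2$ and $|\langle e_\mu,e_{\mu'}\rangle|\le\eta^3$. Summing the $e_\mu$ with suitable phases and applying Cauchy–Schwarz gives
$$(q\eta/2)^2\le M^2(qM^2+q^2\eta^3).$$
Hence $q\ll\eta^{-2}$. The elements not separated from a given one fill $O(\eta^{-C})$ cosets of $K(2ik)$. This proves the claim.

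Start with the $O(p^{2Ank})$ cosets of $K(2Ak)$, and apply the claim for $i=A+1,\dots,B$. Counting also the choices of $z,z'$, we obtain $O(p^{2Ank}\eta^{-CB})$ pairs $(z,z'\mu)$. For small $\varepsilon$ this is at most $p^{3Ank}$. □

We average once more, over a sphere of radius $t$:
$$\Pi=P_0\prod_{A<i\le B}P_{ik},\qquad Q(x,y)=\int_K\Pi(x\kappa a^t,y\kappa a^t)\,d\kappa .$$

**3.3 Proposition.** *Let $L$ be large in terms of $A$, and $B$ large in terms of $L$. Fix $x\in X$. If $k$ is large and $|Q(x,y)|\ge\eta^{1/2}$, then*
$$y=xh\exp Z\quad\text{with}\quad h\in\mathbb H,\quad H(h)\le p^{Ct},\quad|Z|\le p^{Ct-2Bk}.$$

*Proof.* *First step: rational elements.* All factors of $\Pi$ are bounded. So $(x\kappa a^t,y\kappa a^t)\in\mathcal E$ for a set of $\kappa$ of measure at least $\eta$. In particular $\operatorname{ht}(y)\le p^{Ct}$. We choose representatives of least height for $x,y$ in $G_\infty^+UK$ and denote them by the same letters.

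By Lemma 3.2, one index $\nu$ occurs for all $\kappa$ in a set $K'\subset K$ of measure at least $p^{-4Ank}$. For $\kappa\in K'$ we therefore have equations in $X$
$$x\,b_\kappa\beta_\kappa^{-1}=x_\nu,\qquad y\,b'_\kappa{\beta'_\kappa}^{-1}=y_\nu,$$
with $b_\kappa\in\kappa a^tK$, $b'_\kappa\in b_\kappa K(2Bk)$ and $\beta_\kappa,\beta'_\kappa\in U\mathcal B_1$. Fix one element of $K'$ and mark its data by the index $0$. Then
$$\gamma_\kappa=(xb_\kappa\beta_\kappa^{-1})(xb_0\beta_0^{-1})^{-1},\qquad \gamma'_\kappa=(yb'_\kappa{\beta'_\kappa}^{-1})(yb'_0{\beta'_0}^{-1})^{-1}$$
lie in $G(F)$ and have height at most $p^{Ct}$. Put $z=y_vx_v^{-1}\in K$. Comparing the components at $v$ gives
$$\|\gamma'_\kappa z-z\gamma_\kappa\|_v\ll p^{4t-2Bk}.\tag{1}$$

*Second step: the $\gamma_\kappa$ act absolutely irreducibly on $\mathfrak g$.* Let $\sigma$ be a real place. There we have $\gamma_\kappa=x_\sigma\beta_{\kappa,\sigma}^{-1}\beta_{0,\sigma}x_\sigma^{-1}$. Suppose that the $\gamma_\kappa$ preserve a proper non-zero subspace of $\mathfrak g\otimes_\sigma\mathbb C$. Then all $\beta_{\kappa,\sigma}$ map one fixed proper non-zero subspace onto another fixed one. So they are zeros of a function $\theta(\beta)=\alpha(\beta_\sigma Y)$, where the vector $Y$ and the linear form $\alpha$ have norm one. By irreducibility of the adjoint representation and compactness, $\sup_{\mathcal B_2}|\theta|\gg1$.

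For $\kappa\in K'$, the point $x\kappa a^t$ thus lies in
$$\mathcal Z=x_\nu KU\{\beta\in\mathcal B_1;\ \theta(\beta)=0\}.$$
Put $\Psi=\max(0,1-\rho^{-1}\operatorname{dist}(\cdot,\mathcal Z))$, where the distance is measured along orbits of $G_\infty^+$. This function is $KU$-invariant and $\rho^{-1}$-Lipschitz. By the sublevel estimate its mean is $O(\rho^\delta)$. Lemma 2.2 gives
$$p^{-4Ank}\ll\rho^\delta+\rho^{-C}p^{-\delta t}.$$
If $\rho$ is a small power of $p^{-t}$, the right hand side is $O(p^{-\delta Lk})$. For large $L$ this is a contradiction.

*Third step: $z$ is close to a rational point.* Call a number or a matrix over $F$ *simple* if its height is at most $p^{Ct}$. Write $\approx$ for equality at $v$ up to an error $p^{Ct-2Bk}$. By the product formula, a non-zero simple number has $v$-adic absolute value between $p^{-Ct}$ and $p^{Ct}$. So, for large $B$, a simple number which is $\approx0$ vanishes.

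Consider the linear equations
$$\gamma'_\kappa M=M\gamma_\kappa\qquad(\kappa\in K')$$
for $M\in\operatorname{End}(\mathfrak g)$. By the second step, every non-zero solution over $\bar F$ is invertible. So the space of solutions has dimension at most one. The minors of the system are simple. Cramer's rule for a maximal non-zero minor, together with (1), shows that $z$ is $\approx$ a solution over $\mathbb Q_p$. Hence there is a simple invertible solution $M$, and $z\approx\tau M$ with $\tau\in\mathbb Q_p$ and $p^{-Ct}\le|\tau|\le p^{Ct}$.

Choose basis vectors $Y,Y'$ with $[Y,Y']\ne0$. Since $z$ is an automorphism of $\mathfrak g$,
$$\tau[MY,MY']\approx M[Y,Y']\ne0 .$$
So $\tau$ is $\approx$ a simple number, and $z\approx\gamma$ for a simple matrix $\gamma$. The equations which define $G$ in $\operatorname{End}(\mathfrak g)$ take simple values $\approx0$ at $\gamma$. Therefore $\gamma\in G(F)$.

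Finally, $g=x^{-1}\gamma^{-1}y\in\mathbb G$ has height at most $p^{Ct}$, and $g_v\approx1$. In $X$ we have $y=xg$. This is the assertion. □

## 4. A reproducing formula

Let $\mathcal P_m$ be the span of all products of $m$ translates of $\varphi$.

**4.1 Proposition.** *There is an integer $m_1$, depending only on $G$, such that $c^{m_1}$ is integrable on $\mathbb H$ and the following holds. For every $x\in X$ there are $\Phi_k\in\mathcal P_{m_1}$ with*
$$\lim_{k\to\infty}\int_X\Phi_k(y)u(y)\,dy=\int_{\mathbb H}c(h)^{m_1}u(xh)\,dh$$
*for all bounded continuous functions $u$.*

*Proof.* Put $s=(B+2L)k$. Let $r$ be an even integer, large in terms of the previous choices, and put $m_1=r(B-A+2)$. Then
$$\Phi(y)=p^{2sn}\bigl(Q(x,y)P_s(x,y)\bigr)^r$$
belongs to $\mathcal P_{m_1}$. Consider the map
$$(h,Z)\longmapsto y=xh\exp(p^{2s}Z),\qquad H(h)\le p^{Ct},\quad|Z|\le p^{Ct}.\tag{2}$$
By Proposition 3.3, outside its image we have $\Phi\ll p^{2sn}\eta^{r/2}$. This tends to zero if $\varepsilon r>4n(B+2L)$.

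The map (2) is injective. Indeed, two preimages of a point differ by a simple element $\gamma\in G(F)$ with $\gamma\approx1$, and so $\gamma=1$. In the coordinates (2), the measure $p^{2sn}dy$ is a fixed multiple of $dh\,dZ$.

Since $B$ is large in terms of $L$, Lemma 3.1 b) gives
$$P_s(x,y)=c(h)\omega(Z)+O(p^{-t})$$
throughout the range (2). So $(QP_s)^r\ll|c(h)\omega(Z)|^r+p^{-rt}$. For large $r$ the first term is integrable on $\mathbb H\times\mathfrak g(\mathbb Q_p)$. The second contributes $o(1)$, because the range has volume $O(p^{Ct})$. We may therefore pass to the limit pointwise.

Fix $h$ and $Z$. In the definition of $Q(x,y)$, the element $\exp(p^{2s}Z)$ is conjugated into an element $\exp Z'$ with
$$|Z'|\le p^{2t+2Bk-2s}|Z|=p^{-2t}|Z|.$$
For large $k$ this element fixes $\varphi$, so that $Q(x,y)=Q(x,xh)$.

If $\operatorname{ht}(z)\le p^k$, then $P_{ik}(z,zh)=c(h)+O(p^{-k})$ for $i>A$. Otherwise $P_0(z,zh)\ll p^{-k}$. In both cases
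$$\Pi(z,zh)=c(h)^{B-A}P_0(z,zh)+O(p^{-k}).$$
The function $z\mapsto P_0(z,zh)$ has mean $c(h)$. So Lemma 2.2 gives $Q(x,xh)\to c(h)^{B-A+1}$.

Consequently $\int\Phi u$ converges to a fixed positive multiple of
$$\int\omega(Z)^r\,dZ\cdot\int_{\mathbb H}c(h)^{m_1}u(xh)\,dh .$$
The first factor is positive, since $\omega$ is real and $r$ is even. A constant multiple of $\Phi$ is the required function. □

Next we remove the finite places from this integral. The number of additional factors must not depend on these places. We use characters of small compact subgroups, in the manner of Howe [Ho]. Put $N=10n[F:\mathbb Q]$.

**4.2 Lemma.** *Let $S$ be a finite set of finite places $\ne v$ at which $G$ is isotropic. There are arbitrarily small compact open subgroups $I\subset\prod_{w\in S}G(F_w)^+$ with the following property. By changing the components of $\varphi$ at $S$, one can obtain unit vectors $\varphi_1,\dots,\varphi_N\in\mathcal P_1$ such that*
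$$\prod_i\langle h\varphi_i,\varphi_i\rangle\qquad(h\in\mathbb H)$$
*vanishes unless $h_S\in I$, and has non-zero integral over $I$.*

*Proof.* We construct the components at one place $w\mid\ell$. In this proof $\mathfrak g$ is the Lie algebra of $G(F_w)$, regarded over $\mathbb Q_\ell$. It is simple, of dimension $n_w\le N/10$. Let $\lambda$ be the coroot of the highest relative root, with grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. Fix a lattice $\Lambda=\bigoplus\Lambda_i$, and put $I_j=\exp(\ell^j\Lambda)$ for large $j$. Let $\psi$ be the standard character of $\mathbb Q_\ell$. We say that a vector $e$ *has frequency $\xi\in\mathfrak g^*$ on $I_j$* if
$$\exp(Z)e=\psi(\xi(Z))e\qquad(Z\in\ell^j\Lambda).$$

By Lemma 2.1, the component $\varphi_w$ is not fixed by the vector group $\exp\mathfrak g_2$. So the support of its spectral measure contains some $\xi_0\ne0$. We extend $\xi_0$ by zero to the other $\mathfrak g_i$.

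$(*)$ *For every compact set $\mathcal C\subset G(F_w)^+$ there is a $j_1$ such that, for $g\in\mathcal C$, $s\ge0$ and $j\ge s+j_1$, some unit vector of $\pi_w$ has frequency $\ell^{-2s}g\xi_0$ on $I_j$.*

By conjugation it is enough to prove this for $g=1$. The Campbell–Hausdorff formula shows that $\ell^{-2s}\xi_0$ defines a character of $I_j$. We have
$$I_j=\exp(\ell^j\Lambda_2)\,\exp\Bigl(\ell^j\bigoplus_{i\le1}\Lambda_i\Bigr).$$
The second factor lies in the kernel of the character and fixes $\lambda(\ell^s)\varphi_w$. So the projection of this vector to the eigenspace of the character can be computed with the first factor alone. It is non-zero by the choice of $\xi_0$. This proves $(*)$.

The orbit of $\xi_0$ contains a basis $\xi_1,\dots,\xi_{n_w}$ of $\mathfrak g^*$. By means of $\lambda$, the orbit is stable under multiplication by non-zero squares. Choose $t_1=1,t_2,\dots,t_5\in\mathbb Q_\ell^\times$ with $\sum t_b^2=0$. The $5n_w$ points $t_b^2\xi_i$ of the orbit have sum zero. The summation map is submersive at this tuple, since $\sum_i\mathfrak g\cdot\xi_i=\mathfrak g^*$. So we can choose $\mathcal C$ such that $\mathcal C\xi_0$ contains these points, and such that every element near $0$ is a sum of $5n_w$ elements of $\mathcal C\xi_0$.

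Let $s$ be large and $j=s+j_1$. Take $5n_w$ unit vectors with the frequencies $\ell^{-2s}t_b^2\xi_i$ on $I_j$. Suppose that $e\in L^2(X)$ has frequency $\xi$ on $I_j$ and that $\langle he,e\rangle\ne0$. Then $\xi$ and $h_w\xi$ define the same character of $\ell^j\Lambda\cap h_w\ell^j\Lambda$. This means that
$$h_w(\xi+\alpha)=\xi+\alpha'\quad\text{for some }\alpha,\alpha'\in\ell^{-j}\Lambda^* .$$
Apply this to the basis $\ell^{-2s}\xi_i$. Since $G$ is adjoint, it follows that the product of our $5n_w$ matrix coefficients vanishes unless $h_w\in I_{s-j_2}$, where $j_2$ is independent of $s$. We take $I_{s-j_2}$ as the component of $I$ at $w$.

The frequencies add up to zero. So the product is a non-zero function on $I_{s-j_2}/I_j$, which for large $s$ is the abelian group $\ell^{s-j_2}\Lambda/\ell^j\Lambda$. Hence it has non-zero integral against $\psi\circ\theta$ for some $\theta\in\ell^{-j}\Lambda^*$.

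Put $s'=\lfloor2s/3\rfloor$. Then $\ell^{2s'}\theta$ is close to $0$, so $\theta$ is a sum of $5n_w$ elements of $\ell^{-2s'}\mathcal C\xi_0$. By $(*)$ there are unit vectors with these frequencies on $I_{s-j_2}$. On this group the product of their matrix coefficients is $\psi\circ\theta$. Together the $10n_w$ vectors have the required properties. For the remaining ones we take $\varphi_w$, which is fixed by $I_{s-j_2}$. □

**4.3 Proposition.** *Put $m_2=m_1+N$. Let $u$ be a bounded continuous function on $X$ which is invariant under $\mathcal U\cap\mathbb G$ for some level $\mathcal U$. If $\int_X\Phi u=0$ for all $\Phi\in\mathcal P_{m_2}$, then*
$$\int_{G_\infty^+}c(h)^{m_2}u(xh)\,dh=0\qquad\text{for all }x\in X.$$

*Proof.* Choose $S$, $I$ and $\varphi_i$ as in Lemma 4.2, such that $I$ fixes $\varphi$ and $u$. Let $P_s^{(i)}$ be the kernel $P_s$ formed with $\varphi_i$. Proposition 4.1, applied to $u\prod_iP_s^{(i)}(x,\cdot)$, gives
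$$\int_{\mathbb H}c(h)^{m_1}\prod_iP_s^{(i)}(x,xh)\,u(xh)\,dh=0 .$$
By Lemma 2.2, $P^{(i)}_s(x,xh)\to\langle h\varphi_i,\varphi_i\rangle$ as $s\to\infty$. We pass to the limit by dominated convergence.

The new integrand is supported on $I\times\mathbb H^S$, where $\mathbb H^S=\{h\in\mathbb H;\ h_S=1\}$. For $g\in I$ and $h\in\mathbb H^S$, Schur's lemma gives $\langle gh\varphi_i,\varphi_i\rangle=\langle g\varphi_i,\varphi_i\rangle c(h)$. Dividing by the non-zero integral over $I$, we obtain
$$\int_{\mathbb H^S}c(h)^{m_2}u(xh)\,dh=0.\tag{3}$$

We may assume that $\mathcal U$ is a product of local groups and that $\mathcal U\cap\mathbb G$ fixes $\varphi$. Put $W=\mathbb H\cap G_\infty^+\mathcal U$. The series
$$\sum_{h\in\mathbb H/W}\ \int_{G_\infty^+}c(hg)^{m_2}u(xhg)\,dg$$
converges absolutely. Equation (3) says that the sum over the cosets which meet $\mathbb H^S$ is zero. Let $S$ exhaust the isotropic finite places $\ne v$. In the limit only the cosets with $h_f\in\mathcal U$ remain.

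Such a coset is trivial unless $h_\infty\notin G_\infty^+$. In that case $h_\infty$ acts antiholomorphically on some factor of $D$. For this factor, one of the vectors $\varphi$ and $hg\varphi$ lies in a non-trivial lowest weight representation and the other in a highest weight representation. So $c(hg)=0$. Hence only the trivial coset contributes. □

## 5. The structure theorems

Let $f$ be a non-constant scalar modular form of weight $\chi$.

**5.1 Lemma.** *Some non-zero cusp form is a homogeneous polynomial of degree $e$ in the translates of $f$, with $1\le e\le pn$.*

*Proof.* The group $K(1)$ does not fix the span of the translates pointwise. Otherwise its normal closure $G_p$ would do so, and $f$ would be constant by strong approximation. So, for some $j\ge1$, the span contains an eigenvector for a non-trivial character of $K(j)/K(j+1)\cong\mathfrak g(\mathbb F_p)$. All $K$-conjugates of this character also occur.

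Since $p$ is large, these conjugates span the dual of $\mathfrak g(\mathbb F_p)$. A product of non-zero holomorphic functions on $D$ is non-zero. So every non-trivial character occurs on a product of at most $pn$ eigenvectors.

Take the character which corresponds, under the Killing form, to a regular element in the Lie algebra of an anisotropic maximal torus over $\mathbb F_p$. This element lies in no proper parabolic subalgebra over $\mathbb F_p$. Hence the character is non-trivial on $K(j)\cap R$ for the unipotent radical $R$ of every proper parabolic subgroup over $\mathbb Q_p$. It follows that all constant terms of the eigenvector vanish. □

We put $m_0=pn(m_2+1)$. This number depends only on $G$.

Call a modular form $E$ of type $\varrho$ *full* if the central circle acts in $\varrho$ by scalars and the values of $E$ on $X$ span the representation space. This span is $K_\infty$-stable. So every non-zero form of irreducible type is full.

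**5.2 Theorem.** *Let $f$ be a non-constant modular form of weight $\chi$, and let $E$ be a full modular form of type $\varrho$. For $m\ge m_0$, every cusp form of type $\chi^m\otimes\varrho$, for any congruence group, is a linear combination of products*
$$(f|\gamma_1)\cdots(f|\gamma_m)\,(E|\gamma),\qquad\gamma_i,\gamma\in G(F)^+.$$
*In particular (take $E=1$), every cusp form of weight $\chi^m$ is a homogeneous polynomial of degree $m$ in the translates of $f$.*

*Proof.* Choose the vector $\varphi$ of Section 2 in the span of the translates of the cusp form from Lemma 5.1. It has weight $\chi^e$. The form
$$E'=\varphi f^{\,m-e(m_2+1)}E$$
is a full cusp form. It suffices to show that the products of elements of $\mathcal P_{m_2}$ with translates of $E'$ span all cusp forms of type $\chi^m\otimes\varrho$.

Their span is stable under translation, and hence under averaging over congruence groups. The cusp forms for one group form a finite dimensional space. So if the span is not everything, there is a cusp form $T\ne0$ orthogonal to it.

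For $b\in G(\mathbb A_f)^+$, apply Proposition 4.3 to $u(y)=\langle E'(yb),T(y)\rangle$. With $x'=xb$ this gives
$$\int_{G_\infty^+}c(h)^{m_2}\bigl\langle E'(x'h),T(xh)\bigr\rangle\,dh=0.\tag{4}$$
The points $xb$ are dense in $X$, because $\tilde G(F)$ is dense in $\tilde G(F\otimes\mathbb R)$. So (4) holds for all $x,x'\in X$.

For a modular form $\Phi$ with automorphy factor $J_\Phi$, we can write $\Phi(xh)=J_\Phi(h,0)^{-1}\Phi_x(h0)$, where $\Phi_x$ is holomorphic on $D$ and $\Phi_x(0)=\Phi(x)$. Let $\zeta$ run over the central circle, acting by scalars. The mean value property gives
$$\int J_\Phi(\zeta,0)\,\Phi(x\zeta h)\,d\zeta=J_\Phi(h,0)^{-1}\Phi(x).\tag{5}$$
Taking $\Phi=\varphi$ and pairing with $\varphi$, we find $c(h)=J_{\chi^e}(h,0)^{-1}$ on $G_\infty^+$.

Now replace $x'$ by $x'\zeta$ in (4), and apply (5) to $E'$. Put $J=J_{\chi^m\otimes\varrho}$. Since $E'$ is full, we obtain
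$$\int_{G_\infty^+}\bigl\langle J(h,0)^{-1}Y,\,T(xh)\bigr\rangle\,dh=0$$
for every vector $Y$. Substitute $h\mapsto\zeta h$ and apply (5) to $T$. This gives
$$\int_{G_\infty^+}\bigl\langle J(h,0)^{-1}Y,\,J(h,0)^{-1}T(x)\bigr\rangle\,dh=0 .$$
All these integrals converge absolutely, since $c^{m_2}$ is integrable and $E',T$ are bounded. The choice $Y=T(x)$ shows that $T(x)=0$ for all $x$. This is a contradiction. □

**5.3 Theorem.** *For $m\ge m_0+2$, every cusp form of type $\chi^m\otimes\Omega$ is a linear combination of the forms*
$$(f|\gamma_1)\cdots(f|\gamma_{m-2})\,\{f|\gamma,\,f|\gamma'\}.$$

*Proof.* Some translate $g$ of $f$ is not proportional to $f$. Otherwise the perfect group $G_p$ would fix $f$.

The non-constant modular function $f/g$ depends on each irreducible factor of $D$. Indeed, a congruence group and a non-compact factor of $G_\infty^+$ together generate a dense subgroup. The cotangent spaces of the factors are the irreducible summands of $\Omega$, and they are pairwise inequivalent. So $\{f,g\}=g^2d(f/g)$ is full, and Theorem 5.2 applies. □

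**5.4 Theorem.** *For $m\ge(d+2)m_0$ and every $l\ge0$, every cusp form of type $\chi^m\otimes\Omega^{\otimes l}$ is a sum of $m$-linear Rankin–Cohen brackets of translates of $f$.*

*Proof.* Let $\tau$ be an irreducible constituent of $\Omega^{\otimes l}$, and put $\chi'=\chi^{m_0}$. By Theorem 5.2 it is enough to find one non-zero bracket of $d+1$ translates of $f^{m_0}$ which has type ${\chi'}^{d+1}\otimes\tau$. We use the construction of Jakobsen and Vergne [JV].

Let $\mathcal H$ be the Hilbert space of square integrable holomorphic functions on $D^{d+1}$, of weight $\chi'$ in each variable. By the formula for $c$ in the proof of Theorem 5.2, it contains all polynomials. Project orthogonally onto the subspace of functions which vanish to order at least $l$ along the diagonal, and then take the normal Taylor term of order $l$. This defines an equivariant map from $\mathcal H$ to holomorphic functions on $D$ of type
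$${\chi'}^{d+1}\otimes\operatorname{Sym}^l(\Omega\otimes\mathbb C^d).$$

The projection commutes with rotations. So the value at $0$ depends only on the Taylor term of degree $l$ at the origin. By equivariance the map is a differential operator, hence a bracket. Polynomials in the differences of the variables show that every value at $0$ is attained. By Cauchy's formula, $\tau$ occurs in $\operatorname{Sym}^l(\Omega\otimes\mathbb C^d)$. So we obtain a bracket of the required type which does not vanish on all polynomials.

It remains to see that polynomials are locally uniform limits of linear combinations of translates of $f^{m_0}$. The closure of the span of these translates is stable under $G_\infty^+$, since $G(F)^+$ is dense. Averaging over rotations shows that it contains the constant $1$. So it contains all functions $1|g$. Up to scalars these are the reproducing kernels of the Hilbert space of weight $\chi'$ on $D$, and their span is dense in that space. □

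## 6. Hermitian and quaternionic modular forms

We return to the setting of [FS]. Let $G$ be the adjoint group of the hermitian symplectic group of any degree $\ge2$ over any imaginary quadratic field, or of the quaternionic symplectic group of any degree $\ge2$ over any definite rational quaternion algebra.

These groups are absolutely simple and isotropic, so Definition 1.1 allows every compact open subgroup. The automorphy factors are those described in [FS] which are trivial on scalar matrices. The representation $\Omega$ is the Jacobian type studied there. It is $\mathrm{St}\otimes\mathrm{St}$ in the hermitian case and has highest weight $(1,1,0,\dots,0)$ in the quaternionic case.

**6.1 Corollary.** *Let $\vartheta$ be a non-constant scalar hermitian or quaternionic modular form of rational weight, for any arithmetic group and with a multiplier system of finite order. Then some product $f$ of translates of $\vartheta$ is a modular form in the sense of Section 1, of some weight $\chi$. For $m\ge(d+2)m_0$, all cusp forms of the types $\chi^m\otimes\Omega^{\otimes l}$, for all $l$ and all congruence groups, are sums of Rankin–Cohen brackets of translates of $\vartheta$.*

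*Proof.* A power of $\vartheta$ has trivial multiplier system and a weight which is defined on the adjoint group. Take its norm to a congruence group and apply Theorem 5.4. □

For example, $\vartheta$ can be any one of the theta constants used in [FS], or the form $\phi_9$ which occurs there as a determinant of brackets.

The same argument applies to the exceptional tube domain of dimension 27, where one can take for $\vartheta$ Kim's singular form of weight four [Ki]. This gives an analogue of the basis problem in large weight for that domain.
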